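\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[The Heins theorem and rotating half-planes]{On the Heins theorem and rotating half-planes: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulikov proved that a nonconstant entire function of finite exponential type can be bounded on a slowly rotating half-plane, and he estimated how fast the rotation can be. We give short proofs of these results under weaker hypotheses. The function is given by a single contour integral, which is controlled by a length--area inequality and Koebe's growth theorem. The restrictions on the rotation follow from one identity of Carleman type.
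\end{abstract}

\maketitle

\section{Introduction and main results}

A theorem of Heins \cite[Theorem 5.1]{Heins}, often called the de Branges Lemma, says that two nonconstant entire functions $f,g$ of minimal exponential type cannot satisfy
\begin{equation}\label{min}
\min\{|f(z)|,|g(z)|\}\le 1,\qquad z\in\Cm .
\end{equation}
Kulikov \cite{Kul} investigated what remains of it for finite exponential type, where $e^z$ and $e^{-z}$ are a counterexample. We reprove all five theorems stated in the introduction of \cite{Kul}. The first two concern general pairs.

\begin{theorem}[{\cite[Theorem 1.1]{Kul}}]\label{minimal}
If nonconstant entire functions $f,g$ of finite exponential type satisfy \eqref{min}, then neither of them has minimal type.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Kul}}]\label{arcs}
Let $f,g$ be as in Theorem \ref{minimal} and let $\eps>0$. For all $x>0$ outside a set of finite measure, the circle $\{|z|=e^x\}$ contains a semicircle $C$ and a set $B$ of angular measure at most $\eps$ such that
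$$|f|\le 1<|g|\ \text{ on } C\setminus B,\qquad |g|\le 1<|f|\ \text{ on } (-C)\setminus B.$$
\end{theorem}

The main results of \cite{Kul} describe how the semicircle $C$ can turn as $x$ grows.

\begin{definition}
For a continuous function $s:(0,\infty)\to\R$, the \emph{rotating half-plane} with rotation function $s$ is
$$\Omega_s=\{re^{iy}: r>0,\ s(r)<y<s(r)+\pi\}.$$
Throughout, $h(x)=s(e^x)$. In contrast to \cite{Kul}, $s$ need not be monotone.
\end{definition}

Our main goal is a simple proof of the following existence theorem.

\begin{theorem}\label{existence}
Suppose that $h\in C^1(\R)$ and
\begin{equation}\label{square}
\int_0^\infty h'(x)^2\,dx<\infty .
\end{equation}
Then some nonconstant entire function of finite exponential type is bounded on $\Omega_s$.
\end{theorem}

In \cite[Theorem 1.3]{Kul} it is also assumed that $h\in C^2$, $h'\ge0$ and $h'(x)\to0$. A remark there suggests that the last condition could be relaxed to boundedness of $h'$. We do not need even that.

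In the opposite direction, an averaged form of \eqref{square} is always necessary.

\begin{theorem}\label{necessity}
Let $s$ be continuous. If a nonconstant entire function of finite exponential type is bounded on $\Omega_s$, then
\begin{equation}\label{increments}
\int_0^\infty \big(h(x+1)-h(x)\big)^2\,dx<\infty .
\end{equation}
\end{theorem}

This contains both of Kulikov's upper bounds for the rotation.

\begin{corollary}[{\cite[Theorems 1.4 and 1.5]{Kul}}]\label{cor}
Suppose that a nonconstant entire function of finite exponential type is bounded on $\Omega_s$.
\begin{enumerate}
\item[(a)] If $h\in C^2$ and $\int_0^\infty|h''(x)|\,dx<\infty$, then \eqref{square} holds.
\item[(b)] If $s$ is non-decreasing, then $s(r)=o(\sqrt{\log r})$ as $r\to\infty$.
\end{enumerate}
\end{corollary}

The existence proof in \cite{Kul} takes a Cauchy integral over the boundary of a narrowed spiral domain. It needs three theorems of Warschawski \cite{War} on conformal maps of strips, two estimates of distances between spirals, and a lower bound along a curve to show that the result is not constant. We keep the Cauchy integral, but write it in the half-plane variable and apply Koebe's theorem to its kernel. Then the domain need not be narrowed, the contours are vertical lines, and nonconstancy comes from a residue. The only geometric input left is Lemma \ref{growth}, which we prove directly. The whole argument occupies Subsection \ref{sec:existence} and is independent of the rest of the paper.

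The tools are classical. Cauchy integrals have long been used to build entire functions, see \cite[Part III, Problem 158]{PS}. The closest general results are \cite[Proposition 7.1]{RRRS} and \cite[Theorem 1.7]{RG}, where distortion estimates are used to control the contour. Lemma \ref{growth} is a version of the Ahlfors--Warschawski inequality \cite[Theorem IV]{War}, proved by the usual length--area method (cf.\ \cite{RW}).

For Corollary \ref{cor}, Kulikov uses a fourth theorem of Warschawski, the Phragm\'en--Lindel\"of principle and an estimate of harmonic measure. We use instead Carleman's method \cite{Car}, which also underlies \cite{Heins} and the original proofs of Theorems \ref{minimal} and \ref{arcs}. The monotone quantity in Section \ref{sec:pairs} is the planar functional of Alt, Caffarelli and Friedman \cite{ACF}. The point in Theorem \ref{necessity} is to keep the two nonnegative terms that Carleman's argument discards. Such remainders are familiar in free boundary problems \cite{Weiss, AKN}. In that setting Allen and Kriventsov \cite{AK} constructed a spiralling interface and conjectured a square-integrability condition analogous to \eqref{square}.

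\section{Pairs of functions of finite exponential type}\label{sec:pairs}

Here we establish the basic identity and deduce Theorems \ref{minimal} and \ref{arcs} from it.

\subsection{Carleman's identity}

For an entire function $f$ set
$$u(x,y)=\log^+|f(e^{x+iy})|,\qquad m(x)=\int_0^{2\pi}u(x,y)^2\,dy .$$

\begin{lemma}\label{carleman}
Let $f$ be nonconstant. Then $m'$ is locally Lipschitz, and
\begin{equation}\label{convex}
0<m'(x)\le m(x+1)\quad\text{for all large } x.
\end{equation}
For almost every $x$ and all $\lambda\in\R$,
\begin{equation}\label{identity}
m''-2\lambda m'=2\int_0^{2\pi}(u_x-\lambda u)^2\,dy+2\int_0^{2\pi}(u_y^2-\lambda^2u^2)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
The function $U=\log|f(e^{x+iy})|$ is harmonic away from the zeros of $f(e^{x+iy})$, and $u=U^+$ vanishes near these zeros. Hence $u$ and $\nabla(u^2)=2u\nabla U$ are locally Lipschitz, and $\Delta(u^2)=2|\nabla u|^2$ almost everywhere. By periodicity $\int_0^{2\pi}(u^2)_{yy}\,dy=0$, so
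$$m'=2\int_0^{2\pi}uu_x\,dy,\qquad m''=2\int_0^{2\pi}(u_x^2+u_y^2)\,dy .$$
This gives \eqref{identity}. It also shows that $m$ is convex, and that $m$ is not constant, because $u$ is not. Since $m\ge0$ is bounded near $-\infty$, \eqref{convex} follows.
\end{proof}

In particular, as $x\to+\infty$ we have $m'(x)=O(e^{2x})$ if $f$ has finite exponential type, and $m'(x)=o(e^{2x})$ if it has minimal type.

\subsection{Proofs of Theorems \ref{minimal} and \ref{arcs}}

Let $v,n$ be associated with $g$ as $u,m$ are with $f$. By \eqref{min}, $uv=0$. Choose $x_0$ so that $m'(x),n'(x)>0$ for $x\ge x_0$. For such $x$ neither $u(x,\cdot)$ nor $v(x,\cdot)$ vanishes identically, and so each has a zero. Let $\alpha(x)$ and $\beta(x)$ be the lengths of the longest arcs on which they are positive. These functions are lower semicontinuous, and $\alpha+\beta\le2\pi$.

Wirtinger's inequality states that $\int_0^\ell\psi'^2\ge(\pi/\ell)^2\int_0^\ell\psi^2$ for Lipschitz $\psi$ with $\psi(0)=\psi(\ell)=0$. Apply it on each arc of $\{u(x,\cdot)>0\}$ and take $\lambda=\pi/\alpha$ in \eqref{identity}. We get
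$$\frac{m''}{m'}\ge\frac{2\pi}{\alpha}=4-\frac{2\alpha}{\pi}+\frac{2(\alpha-\pi)^2}{\pi\alpha}\ge 4-\frac{2\alpha}{\pi}+\frac{(\alpha-\pi)^2}{\pi^2},$$
and similarly for $n$ and $\beta$. Therefore $L(x)=\log\big(e^{-4x}m'(x)n'(x)\big)$ satisfies
\begin{equation}\label{monotone}
\pi^2L'\ge(\alpha-\pi)^2+(\beta-\pi)^2\quad\text{a.e. on }[x_0,\infty).
\end{equation}
If $f$ or $g$ had minimal type, the non-decreasing function $L$ would tend to $-\infty$. This proves Theorem \ref{minimal}.

In any case $L$ is bounded above, so the right-hand side of \eqref{monotone} is integrable. Put $\delta=\eps/4$. For $x$ outside a set of finite measure, $\alpha$ and $\beta$ differ from $\pi$ by at most $\delta$. Let $I$ and $J$ be the corresponding disjoint arcs of $\{|z|=e^x\}$, so that $|g|\le1<|f|$ on $I$ and $|f|\le1<|g|$ on $J$. Let $C$ be the semicircle with the same midpoint as $J$. Let $B$ be the union of $C\setminus J$, $(-C)\cap J$ and the complement of $I\cup J$ in the circle. Then $B$ has angular measure at most $\delta+\delta+2\delta=\eps$, while $C\setminus B\subset J$ and $(-C)\setminus B\subset I$. This proves Theorem \ref{arcs}. \qed

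\section{Rotating half-planes}

The closure of $-\Omega_s$ is $\Cm\setminus\Omega_s$. Thus $f(-z)$ is bounded on $\Omega_s$ if and only if $f$ is bounded outside $\Omega_s$, and we work with the latter property.

\subsection{Proof of Theorem \ref{existence}}\label{sec:existence}

Let $\Hp=\{\Re\zeta>0\}$. We use two textbook facts.

The first is the Riemann--Carath\'eodory theorem \cite[Chapter 2]{Pom}: a Jordan domain on the Riemann sphere is the image of $\Hp$ under a conformal map that extends to a homeomorphism of the closures, and the images of $0$ and $\infty$ can be any two distinct boundary points.

The second is Koebe's growth theorem \cite[Chapter 1]{Pom}: if $G$ is univalent in the unit disc, then $|G(\lambda)-G(0)|\le|G'(0)|\,|\lambda|(1-|\lambda|)^{-2}$. Put $\lambda=(\zeta-1)/(\zeta+1)$. On the line $\Re\zeta=1$ we have $1-|\lambda|\ge 2|\zeta+1|^{-2}\ge\frac12|\zeta|^{-2}$. Hence every univalent $F:\Hp\to\Cm$ satisfies
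\begin{equation}\label{koebe}
|F(\zeta)|\le|F(1)|+8|F'(1)|\,|\zeta|^4,\qquad \Re\zeta=1 .
\end{equation}

The map $z\mapsto ze^{is(|z|)}$ is a homeomorphism of the sphere which fixes $0$ and $\infty$ and takes the upper half-plane to $\Omega_s$. So there is a conformal map $\phi$ of $\Hp$ onto $\Omega_s$ with $\phi(0)=0$ and $\phi(\infty)=\infty$. After a dilation of $\Hp$ we may assume that $|\phi(\zeta)|\ge1$ for $|\zeta|\ge1$.

\begin{lemma}\label{growth}
Let $A=\int_0^\infty h'(x)^2dx$ and $c=e^{-\pi-A}$. Then $|\phi(\zeta)|\ge c|\zeta|$ for all $\zeta\in\Hp$ with $|\zeta|\ge1$.
\end{lemma}

\begin{proof}
A branch $W$ of $\log\phi$ maps $\Hp$ conformally onto the strip
$$S=\{x+iy: h(x)<y<h(x)+\pi\}.$$
Fix $\zeta_0\in\Hp$ with $|\zeta_0|\ge1$ and put $x_0=\log|\phi(\zeta_0)|\ge0$. Define $\rho(x+iy)=\sqrt{1+h'(x)^2}$ for $0\le x\le x_0+\pi$, and $\rho=0$ elsewhere.

For $1<t<|\zeta_0|$ let $\gamma_t$ be the image under $W$ of the half-circle $\Hp\cap\{|\zeta|=t\}$. We claim that $\int_{\gamma_t}\rho\,|dw|\ge\pi$. The curve $\gamma_t$ lies in $\{x\ge0\}$ and joins the two sides of $S$. It separates $W(\zeta_0)$ from the left end of $S$, so it meets the connected set $S\cap\{x\le x_0\}$. If it also meets $\{x>x_0+\pi\}$, the claim holds because $\rho\ge1$ in between. If not, then $\rho=|\nabla(y-h(x))|$ on all of $\gamma_t$, and the claim holds because $y-h(x)$ changes by $\pi$ along $\gamma_t$.

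By the Cauchy--Schwarz inequality, the claim gives
$$\frac{\pi}{t}\le\int_{-\pi/2}^{\pi/2}\rho\big(W(te^{i\theta})\big)^2\,|W'(te^{i\theta})|^2\,t\,d\theta .$$
Integrating over $1<t<|\zeta_0|$, we obtain
\[
\pi\log|\zeta_0|\le\iint_S\rho^2\,dx\,dy\le\pi(x_0+\pi+A). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
For $t\ge1$ and $|z|<ct$ put
\begin{equation}\label{formula}
f(z)=\frac1{2\pi i}\int_{t-i\infty}^{t+i\infty}\frac{e^{\zeta}}{\phi(\zeta)-z}\,\frac{d\zeta}{\zeta^6}.
\end{equation}
By Lemma \ref{growth}, the integrand has no poles in $\{\Re\zeta\ge t\}$, and it is $O(|\zeta|^{-7})$ in vertical strips. By Cauchy's theorem the integral does not change when $t$ increases, so \eqref{formula} defines an entire function. For $t=(|z|+1)/c$ we have $|\phi(\zeta)-z|\ge1$ on the contour, whence
$$|f(z)|\le e^{(|z|+1)/c}.$$
Thus $f$ has finite exponential type.

Now let $z\notin\Omega_s$, $z\ne0$. Then $\phi-z$ has no zeros in $\Hp$, so the contour can be moved back to $\Re\zeta=1$:
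$$zf(z)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}F_z(\zeta)\,\frac{e^\zeta}{\zeta^6}\,d\zeta,\qquad F_z(\zeta)=\frac{z}{\phi(\zeta)-z}.$$
The function $F_z$ is univalent in $\Hp$. Since $\phi(1)$ is an interior point of $\Omega_s$, the numbers
$$F_z(1)=\frac{z}{\phi(1)-z},\qquad F_z'(1)=-\frac{z\phi'(1)}{(\phi(1)-z)^2}$$
are bounded uniformly in $z\notin\Omega_s$. By \eqref{koebe}, $|F_z(\zeta)|\le M|\zeta|^4$ on the contour, with $M$ independent of $z$. Also $F_z(\zeta)\to-1$ as $z\to\infty$. By dominated convergence,
$$\lim_{z\to\infty,\ z\notin\Omega_s}zf(z)=-\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{e^\zeta}{\zeta^6}\,d\zeta=-\frac1{5!}.$$
The limit is finite and nonzero. Hence $f$ is bounded outside $\Omega_s$ and is not constant.
\end{proof}

\subsection{Proofs of Theorem \ref{necessity} and Corollary \ref{cor}}

The idea is that the argument of the first Fourier coefficient of $\log^+|f|$ has to follow $h$, while \eqref{identity} forces this argument to move slowly.

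\begin{proof}[Proof of Theorem \ref{necessity}]
We may assume that the function $f$ in question satisfies $|f|\le1$ outside $\Omega_s$. Let $u,m$ be as in Section \ref{sec:pairs} and put $w=e^{-x}u$. Then $0\le w\le K$ for $x\ge0$, with some constant $K$, and $w(x,\cdot)$ vanishes outside the arc $(h(x),h(x)+\pi)$. Expand
$$w_*(t)=w(x,h(x)+t)=\sum_{k\ge1}b_k\sin kt,\qquad 0\le t\le\pi,$$
where $w_*$ and $b_k$ depend on $x$. By Parseval's identity,
\begin{equation}\label{defect}
Q(x):=\int_0^{2\pi}(w_y^2-w^2)\,dy=\frac\pi2\sum_{k\ge2}(k^2-1)b_k^2\ge\int_0^\pi(w_*-b_1\sin t)^2\,dt .
\end{equation}
For $\lambda=1$, identity \eqref{identity} reads
$$\big(e^{-2x}m'\big)'=2\int_0^{2\pi}w_x^2\,dy+2Q(x).$$
So $e^{-2x}m'(x)$ is non-decreasing. It is also bounded above and eventually positive. Using \eqref{convex}, we conclude that
\begin{gather}
\int_0^\infty\!\!\int_0^{2\pi}w_x^2\,dy\,dx<\infty,\qquad \int_0^\infty Q(x)\,dx<\infty,\label{finite}\\
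\int_0^\pi w_*^2\,dt=e^{-2x}m(x)\ge e^{-2x}m'(x-1)\ge c_1>0\quad\text{for large }x.\label{lower}
\end{gather}

Consider the locally Lipschitz function
$$a(x)=\int_0^{2\pi}w(x,y)e^{iy}\,dy=e^{ih(x)}\big(p(x)+iq(x)\big),$$
where $p=\int_0^\pi w_*\cos t\,dt$ and $q=\int_0^\pi w_*\sin t\,dt$. By \eqref{finite}, $a'\in L^2(0,\infty)$. Since $\cos t$ is orthogonal to $\sin t$ on $(0,\pi)$, \eqref{defect} gives $p^2\le\frac\pi2Q$, so $p\in L^2(0,\infty)$ too. Finally, fix a small $\delta>0$ with $2\delta K^2<c_1$. By \eqref{lower}, for large $x$,
$$q\ge\frac{\sin\delta}{K}\int_\delta^{\pi-\delta}w_*^2\,dt\ge\frac{\sin\delta}{K}\,(c_1-2\delta K^2)=:c_2>0 .$$

Hence, on some half-line $[x_1,\infty)$, the function $\theta=h+\frac\pi2-\arctan(p/q)$ is a continuous branch of $\arg a$. It is locally Lipschitz and $|\theta'|\le|a'|/c_2$. Therefore
$$c_2\,|h(x+1)-h(x)|\le\int_x^{x+1}|a'(t)|\,dt+|p(x)|+|p(x+1)|,\qquad x\ge x_1 .$$
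Each term on the right is square integrable, and \eqref{increments} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{necessity}, the function $d(x)=h(x+1)-h(x)$ belongs to $L^2(0,\infty)$.

(a) We have $|h'(x)-d(x)|\le\int_x^{x+1}|h''(t)|\,dt$. The right-hand side is bounded and integrable on $(0,\infty)$, hence square integrable. So $h'\in L^2(0,\infty)$.

(b) By monotonicity and the Cauchy--Schwarz inequality, for $0<T<x$,
$$h(0)\le h(x)\le\int_x^{x+1}h=\int_0^1h+\int_0^xd\le\int_0^1h+\int_0^Td+\sqrt{x}\,\|d\|_{L^2(T,\infty)} .$$
Divide by $\sqrt x$, let $x\to\infty$, and then let $T\to\infty$. This gives $h(x)=o(\sqrt x)$.
\end{proof}

\end{document}
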